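\documentclass[aps,prd,12pt,nopreprintnumbers,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{All soluble classical and quantum cosmologies of
$K$-essentially modified $f(R)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all integrable Friedmann cosmologies of the Lagrangian
$f(R-\frac12(\nabla\phi)^2-V(\phi))$ in $D\ge3$ dimensions.
No ansatz is made for the smooth functions $f$ and $V$. The conserved
quantities may be polynomials of any degree in the momenta, and they need to be
conserved only on the Hamiltonian constraint. For a flat universe, one such
quantity exists in exactly four cases, and two exist in exactly three families.
These families extend the two soluble cases of Kan, Shiraishi and Yashiki, and
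include periodic potentials and ten Toda models. With spatial curvature a
single integrable model remains. The modified Starobinsky model with a
non-constant potential has no such quantity at all. We give classical solutions
and wave functions of the flat models, and show that the same lists govern the
symmetry operators of their Wheeler--De~Witt equation.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Nonlinear terms in the scalar curvature are an economical source of accelerated
expansion, the Starobinsky model \cite{Starobinsky} being the standard example.
If a further scalar field is added to such a theory, it usually acquires a
kinetic coupling to the scalaron in the Einstein frame, and general solutions
are known only in special cases (see, e.g., \cite{IV}).

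De la Cruz-Dombriz {\it et al.}~\cite{CEOS} proposed to place the Lagrangian of
the scalar field inside the nonlinear function. Both scalars then have
canonical kinetic terms. Kan, Shiraishi and Yashiki \cite{KSY} studied this
`$K$-essential' modification of $R+R^2$ and pure $R^p$ gravity. They solved the
flat classical and quantum cosmology in two cases: $p=D/2$ with $V=0$, and
$p=1-1/(2D)$ with an exponential $V$. It was left open whether other powers,
other potentials or other functions of the curvature are soluble.

Related questions have been studied under various restrictions. For a single
scalar field, Fr\'e, Sagnotti and Sorin \cite{FSS} collected many integrable
potentials, some of which survive the addition of matter or curvature
\cite{FGP}. Sokolov and Sorin \cite{SS} found the conditions for a conserved
quantity of degree at most three. In $f(R)$ cosmology, quadratic conserved
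quantities were examined in \cite{Pal}. Chiba and Houri \cite{CH} recently
classified the conformal Killing vectors of the lifted single-field system, and
named several fields, spatial curvature and higher rank as open directions.
Arbitrary degree was treated by Kozlov and Treshchev \cite{KT} for sums of real
exponentials with a Euclidean kinetic term. For an indefinite kinetic term there
are many Toda-type examples \cite{GIM,LMMP} and an analysis of Kovalevskaya
exponents \cite{ET}.

In this paper we answer the question for the $K$-essential theory without
restricting $f$, $V$, the degree, the lapse function or the spatial curvature.
The main point is that the lists which we obtain are complete. The blocks from
which the soluble models are built are familiar from the works just quoted. One
of our steps adapts an argument of \cite{KT}. The further steps show that the
potential must be a sum of exponentials with polynomial prefactors, and then
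deal with these prefactors, with complex and null exponents, and with
quantities conserved only on the constraint.

The plan is as follows. Sec.~\ref{model} introduces the model and states the
classification. Necessary conditions are derived in Sec.~\ref{nec} and solved
for a flat universe in Sec.~\ref{flat}. Sec.~\ref{curv} treats spatial curvature
and the modified Starobinsky model. The classical and quantum cosmologies of the
soluble models are given in Sec.~\ref{sol}, and Sec.~\ref{dis} is a summary.
The polynomial prefactors are analyzed in Appendix~\ref{AA}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$K$-essentially modified $f(R)$ gravity and its soluble models}
\label{model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We consider the action
\begin{equation}
S=\int d^Dx\sqrt{-g}\,f(\chi)\,,\qquad
\chi=R-\frac12(\nabla\phi)^2-V(\phi)\,,\qquad D\ge3\,.
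\end{equation}
The real functions $f$ and $V$ are smooth on some intervals, with $f'>0$ and
$f''\ne0$. We use the constants
\begin{equation}
\epsilon=\frac1{D-1}\,,\qquad \omega=\sqrt{1-\epsilon^2}\,,\qquad
\sigma=\sqrt{\frac{2(D-1)}{D-2}}\,.
\end{equation}
Following \cite{CEOS,KSY}, we regard $\chi$ as an auxiliary field and put
$g_{\mu\nu}=(f')^{-2/(D-2)}\tilde g_{\mu\nu}$ and $\psi=-\sigma\ln f'$. Then
\begin{equation}
S=\int d^Dx\sqrt{-\tilde g}\Big[\tilde R-\frac12(\tilde\nabla\psi)^2
-\frac12(\tilde\nabla\phi)^2-U-e^{\epsilon\sigma\psi}V\Big]\,,\qquad
U=\frac{\chi f'-f}{(f')^{D/(D-2)}}\,.
\end{equation}
The function $f$ is recovered from $U$ by a Legendre transformation.

We take $d\tilde s^2=-\sigma^{-2}e^{X}dt^2+e^{\epsilon X}d\Omega_k^2$, where
$k=0,\pm1$ is the spatial curvature, and regard $U$ and $V$ as functions of
$x=\sigma\psi$ and $y=\sigma\phi$. With $q=(X,x,y)$, the Hamiltonian constraint is
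\begin{align}
H&=\frac12\left(-P_X^2+P_x^2+P_y^2\right)+W=0\,,\\
W&=e^XU(x)+e^{X+\epsilon x}V(y)-(D-1)(D-2)k\,e^{(1-\epsilon)X}\,.
\label{W}
\end{align}
For $f\propto\chi^p$ one has
\begin{equation}
U\propto e^{\mu x}\,,\qquad \mu=\epsilon\,\frac{p-D/2}{p-1}\,,
\label{mu}
\end{equation}
and for $f\propto e^{b\chi}$ the function $e^{-\epsilon x}U$ is linear in $x$.
A constant in $V$ can be absorbed into the argument of $f$, which moves a
multiple of $e^{\epsilon x}$ into $U$. All lists below are meant up to this
shift. Note that $U$ itself is never a multiple of $e^{\epsilon x}$, because
$e^{-\epsilon x}U=\chi-f/f'$ has the $\chi$-derivative $ff''/f'^2$.

By an {\it integral} we mean a polynomial $I$ in the momenta, with smooth
coefficients, such that $\{I,H\}=0$ on $H=0$. Integrals which agree on $H=0$ are
identified. This notion does not depend on the lapse. We call the model
{\it soluble} if it has two integrals that are functionally independent on
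$H=0$. We do not assume that they commute.

The following functions, with real constants, will appear:
\begin{equation}
\begin{gathered}
F(s)=A\,,\qquad Ae^{\lambda s}+Be^{s/\lambda}\,,\qquad (A+Bs)e^{\pm s}\,,\\
Ae^{s\cos\vartheta}\cos(s\sin\vartheta+B)\,,\qquad A\cos(\sqrt3\,s+B)\,.
\end{gathered}
\label{F}
\end{equation}
Our main results are the following three statements.

\medskip\noindent
{\bf (R1)} {\it For $k=0$, a non-constant integral exists if and only if one of
the following holds:
\begin{itemize}
\item[(a)] $V=0$, with any $f$;
\item[(b)] $f\propto\chi^{1-1/(2D)}$, with any $V$;
\item[(c)] $f\propto\chi^p$ and $V$ is a single exponential;
\item[(d)] $f\propto e^{b\chi}$ and $V$ is linear.
\end{itemize}}

\noindent
{\bf (R2)} {\it For $k=0$, the model is soluble if and only if it belongs to one
of the following families, where $s=\omega y=\sqrt{2D/(D-1)}\,\phi$:
\begin{itemize}
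\item[A.] $V=0$ and $U=F(x)$, with $F$ in (\ref{F});
\item[B.] $f\propto\chi^{1-1/(2D)}$ and $V=F(s)$, with $F$ in (\ref{F});
\item[C.] $f\propto\chi^p$ and $V\propto e^{gs}$, where, with $\mu$ as in
(\ref{mu}),
\begin{equation}
2(1-\epsilon\mu)=l(\mu^2-1)=l'\omega^2(g^2-1)
\label{C}
\end{equation}
for positive integers $l,l'$ with $ll'\le3$.
\end{itemize}
In each case the two integrals can be chosen to commute.}

\medskip\noindent
{\bf (R3)} {\it For $k\ne0$, a non-constant integral exists if and only if
either $V=0$, or $f\propto\chi^{D/2}$ and $V$ is a single exponential. The only
soluble model is $f\propto\chi^{D/2}$ with $V=0$.}

\medskip
The two cases of \cite{KSY} are family A with constant $F$, and family B with a
single exponential. For each of the five pairs $(l,l')$, Eq.~(\ref{C}) has two
real roots $\mu$, both with $|\mu|>1$. Family C therefore consists of ten models
in every dimension, up to normalizations and $\phi\to-\phi$. For $D=4$ they are
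\begin{equation}
\begin{array}{lll}
l=1,\ l'=1,2,3:\quad & p=(11\pm\sqrt7)/12\,,\quad &
g^2=1+(5\pm\sqrt7)/(2l')\,,\\
l=2,\ l'=1: & p=(29\pm\sqrt{73})/32\,, & g^2=(27\pm\sqrt{73})/8\,,\\
l=3,\ l'=1: & p=(18\pm\sqrt{34})/20\,, & g^2=(20\pm\sqrt{34})/6\,.
\end{array}
\end{equation}

In the cases (a), (c) and (d), and in those of (R3), $W$ is invariant under a
translation, which gives a linear integral. For $f\propto\chi^{D/2}$ and $V=0$
both $P_x$ and $P_y$ are conserved. The remaining integrals are given in
Sec.~\ref{sol}. We first prove that there are no other cases.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{necessary conditions for an integral}
\label{nec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $\alpha,\beta\in\C^3$ we write
$\alpha\cdot\beta=-\alpha_X\beta_X+\alpha_x\beta_x+\alpha_y\beta_y$ and
$\alpha^2=\alpha\cdot\alpha$. The same product is used for $P$ and
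$\partial=\partial/\partial q$. We also write
$\alpha q=\alpha_XX+\alpha_xx+\alpha_yy$ and
$\nabla_\alpha=\sum_a\alpha_a\,\partial/\partial P_a$. Two vectors are special:
\begin{equation}
\xi_U=(0,0,1)\,,\qquad \xi_V=(\epsilon,1,0)\,.
\end{equation}
The operators $\xi_U\cdot\partial$ and $\xi_V\cdot\partial$ annihilate the first
and the second term of (\ref{W}), respectively. Complex integrals and potentials
are allowed in intermediate steps.

Let $\cP_N$ be the space of homogeneous polynomials of degree $N$ restricted to
the cone $P^2=0$. Its elements are uniquely represented by polynomials at most
linear in $P_X$. At $P=(1,\cos\theta,\sin\theta)$ they become the trigonometric
polynomials of degree at most $N$. Thus $\cP_N$ is the spin-$N$ representation
of $so(3,\C)$. Consequently, {\it a non-zero rotation generator with axis $\xi$
annihilates in $\cP_N$ only the multiples of $(\xi\cdot P)^N$}. This is the
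zero-weight vector if $\xi^2\neq0$ and the highest-weight vector if $\xi^2=0$.

\subsection{The recursion}

Using the constraint, we make an integral at most linear in $P_X$, and let $N$
be its degree. Its even and odd parts are conserved separately. We may thus
write $I=\sum_jI_j$ with $I_j(q,\cdot)\in\cP_{N-2j}$, and $I_j=0$ for $2j>N$.
Eliminating $P_X^2$ from $\{I,H\}$ gives
\begin{equation}
\cD I_0=0\,,\qquad \cD I_{j+1}=\cM_WI_j\,,\qquad
\cM_W=\sum_a\frac{\partial W}{\partial q^a}\frac{\partial}{\partial P_a}
+2W\frac{\partial^2}{\partial X\partial P_X}\,,
\label{rec}
\end{equation}
where $\cD=P\cdot\partial$ acts on the cone. We denote by $\cL_N(W)$ the space
of leading terms $I_0$ of the solutions of (\ref{rec}).

We call $W$ {\it rigid, with axis $\xi$}, if $\cL_N(W)\subset\C(\xi\cdot P)^N$
for all $N$. The integrals of degree at most $N$ then form a space of dimension
at most $N+1$. The number of monomials in two integrals grows like $N^2$, so any
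two integrals satisfy a polynomial relation. Hence a rigid model is not soluble.

Suppose that $G(q,\cdot)\in\cP_M$ and $\cD G=J$. Choose $n=2M+1$ pairwise
non-parallel real null vectors $P_i$, and put $\cD_i=P_i\cdot\partial$.
Trigonometric interpolation gives $G(q,P)=\sum_ic_i(P)G(q,P_i)$, and therefore
\begin{equation}
\cD_1\cdots\cD_n\,G(q,P)=\sum_{i=1}^nc_i(P)\prod_{j\ne i}\cD_j\;J(q,P_i)\,.
\label{elim}
\end{equation}
Since the null vectors span the whole space, the products $\cD_1\cdots\cD_n$ span all
derivatives of order $n$. Every such derivative of $G$ is thus a combination,
with constant coefficients, of derivatives of $J$.

For $J=0$ this shows that $I_0$ is a polynomial in $q$, a known property of
conformal Killing tensors \cite{Eastwood}. {\it We denote its degree in $q$ by
$m$, and its homogeneous part of degree $m$ by $\Phi(q,P)$.} Note that
$\cD\Phi=0$.

An {\it exponential polynomial} is a finite sum of terms
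$W_\alpha=Q_\alpha e^{\alpha q}$ with distinct {\it exponents} $\alpha$ and
non-zero polynomial {\it prefactors} $Q_\alpha$. We use the same words for an
expansion in only some of the coordinates, with coefficients smooth in the
others. By (\ref{elim}), if $J$ is an exponential polynomial, so is $G$, and its
exponents are those of $J$ and possibly zero. Hence, if $W$ is an exponential
polynomial, so is $I_j$, and each exponent of $I_j$ is a sum of at most $j$
exponents of $W$.

We call an exponent $\alpha$ of $W$ {\it isolated} if, for every $j$, the only
way to write $j\alpha$ as a sum of at most $j$ exponents is the obvious one.
The terms of $I_j$ with exponent $j\alpha$ then solve (\ref{rec}) for $W_\alpha$
alone. We obtain:

\medskip\noindent
{\bf (P1)} {\it If $\alpha$ is isolated, then $\cL_N(W)\subset\cL_N(W_\alpha)$.}

\subsection{Reduction to exponential polynomials}

\noindent
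{\bf (P2)} {\it Let $k=0$. If $U$ is not an exponential polynomial, $W$ is rigid
with axis $\xi_U$. If $V$ is not, $W$ is rigid with axis $\xi_V$.}

\medskip
To see this, take $G=I_1$ and $J=\cM_WI_0$ in (\ref{elim}), and apply
$P\cdot\partial$ for a fixed real null $P$. This eliminates $I_1$:
\begin{equation}
\cT W\equiv\cD_1\cdots\cD_nJ(q,P)
-(P\cdot\partial)\sum_ic_i(P)\prod_{j\ne i}\cD_j\,J(q,P_i)=0\,.
\end{equation}
For $N=1$ we take $n=0$. Here $\cT$ is a linear differential operator whose
coefficients are polynomials of degree at most $m$. Let $T(q,\beta)$ be the part
of degree $m$ in $q$ of $e^{-\beta q}\,\cT e^{\beta q}$. Then
\begin{equation}
T(q,\beta)=\prod_{i=1}^n(\beta\cdot P_i)\;\nabla_\beta\Phi(q,P)
\qquad\mbox{if}\quad\beta\cdot P=0\,.
\label{symb}
\end{equation}

Write $e^{-X}\cT(e^XU)=\sum X^iy^j\,\cT_{ij}U$, with ordinary differential
operators $\cT_{ij}$ in $x$. For fixed $X$ and $y$, the function
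$\cT(e^{X+\epsilon x}V)$ is $e^{\epsilon x}$ times a polynomial in $x$. Since
$\cT W=0$, the same is true of each $\cT_{ij}U$. For $i+j=m$ the operator
$\cT_{ij}$ has constant coefficients. If $U$ is not an exponential polynomial,
all these operators must therefore vanish. This means $T(q,\beta)=0$ for $x=0$
and every $\beta=(1,\mu,0)$.

For generic $P$ we choose $\mu$ so that $\beta\cdot P=0$, and choose the $P_i$
with $\beta\cdot P_i\ne0$. Being orthogonal to $P$ and $\xi_U$, the vector
$\beta$ is the direction in which the rotation about $\xi_U$ moves $P$. By
(\ref{symb}), $\Phi=c(q)(\xi_U\cdot P)^N$ on the plane $x=0$. This plane contains
the null directions $(1,0,\pm1)$, which are not orthogonal to $\xi_U$. Hence
$\cD\Phi=0$ makes $c$ constant. A generic null line meets the plane, so
$\Phi=c(\xi_U\cdot P)^N$ everywhere. Thus $m=0$ and $I_0=\Phi$.

For $V$ the same argument applies with $\beta=(1,\epsilon,h)$, the plane $y=0$
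and the null directions $(1,\pm1,0)$. These are not orthogonal to $\xi_V$ because
$\epsilon<1$. This proves (P2).

\medskip\noindent
{\bf (P3)} {\it Let $(\xi\cdot P)^N\in\cL_N(W)$ with $N\ge1$, and let
$Z=\xi\cdot\partial W$ be an exponential polynomial. Then each exponent of $Z$ is
either parallel to $\xi$, or null and orthogonal to $\xi$.}

\medskip
Indeed, on the constraint $I-(\xi\cdot P)^N$ has degree at most $N-2$. Its part
$G$ of that degree obeys $\cD G=N(\xi\cdot P)^{N-1}Z$. Take the terms with exponent
$\beta$ and of highest degree in $q$. They show that $\xi\cdot P$ vanishes at
every null $P$ orthogonal to $\beta$. If $\beta^2\ne0$, such $P$ span the plane
orthogonal to $\beta$, so $\xi\parallel\beta$. If $\beta^2=0$, take $P=\beta$.

\subsection{Pairs of exponents}

Let $W$ now be an exponential polynomial in all three coordinates. We call two
linearly independent exponents $(\alpha,\beta)$ an {\it isolated pair} if
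$\alpha$ is isolated and, for every $j$, the only way to write $j\alpha+\beta$ as
a sum of at most $j+1$ exponents is the obvious one. For $\alpha^2\ne0$ let
$R_\alpha P=P-2(\alpha\cdot P)\alpha/\alpha^2$.

\medskip\noindent
{\bf (P4)} {\it If $\alpha$ is isolated and not null, then
$\Phi(q,R_\alpha P)=\Phi(q,P)$. If $(\alpha,\beta)$ is an isolated pair, then
either
\begin{equation}
2\,\alpha\cdot\beta=-l\,\alpha^2\quad\mbox{for an integer } l\ge0\,,
\label{KT}
\end{equation}
or $W$ is rigid with an axis orthogonal to $\alpha$ and $\beta$.}

\medskip
Eq.~(\ref{KT}) is the condition which Kozlov and Treshchev \cite{KT} obtained in
their setting from the same exponents $j\alpha+\beta$. To derive it here, keep
the term $A_je^{j\alpha q}$ of $I_j$ and the term $B_je^{(j\alpha+\beta)q}$ of
$I_{j+1}$. They solve (\ref{rec}) for $W_\alpha+\varepsilon W_\beta$ to first
order in a formal parameter $\varepsilon$. For $\gamma\ne0$ the operator
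$\gamma\cdot P+\cD$ preserves the degree in $q$. Hence, by induction,
\begin{equation}
\deg_qA_j\le m+j\deg Q_\alpha\,,\qquad
\deg_qB_j\le m+j\deg Q_\alpha+\deg Q_\beta\,.
\label{deg}
\end{equation}

Replace $q$ by $q+ra$ in all polynomial factors, but not in the exponentials,
with $a$ generic. Divide each $Q$ by $Q(ra)$, divide $A_j$ by $r^mQ_\alpha(ra)^j$,
and divide $B_j$ by $r^mQ_\alpha(ra)^jQ_\beta(ra)$. The recursion is preserved.
By (\ref{deg}) the limit $r\to\infty$ exists and has $q$-independent
coefficients. It is a first-order integral for
$e^{\alpha q}+\varepsilon e^{\beta q}$ with the leading term $\Phi(a,P)$.

We now use the constraint to eliminate $e^{\alpha q}$ instead of $P_X^2$. The
integral becomes $G(P)+\varepsilon e^{\beta q}K(P)$. Here $G$ and $K$ are
homogeneous polynomials in three unconstrained momenta, and $G=\Phi(a,\cdot)$ on
the cone. Since $\dot P=\frac12P^2\alpha+\varepsilon e^{\beta q}(\alpha-\beta)$,
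conservation means
\begin{equation}
\nabla_\alpha G=0\,,\qquad
\Big(\beta\cdot P+\frac12P^2\nabla_\alpha\Big)K=\nabla_\beta G\,.
\label{GK}
\end{equation}
The first equation does not involve $\beta$ and gives the invariance under
$R_\alpha$.

Restrict the second equation to a generic line $P+z\alpha$. Its right-hand side
does not depend on $z$. If $K\ne0$ has degree $l$ in $z$, the coefficient of
$z^{l+1}$ gives $\alpha\cdot\beta+l\alpha^2/2=0$, which is (\ref{KT}). If
(\ref{KT}) fails, then $K=0$ and $\nabla_\beta G=0$. Hence
$\Phi(a,P)=c(a)(\xi\cdot P)^N$ with $\xi$ orthogonal to $\alpha$ and $\beta$.
Finally $\cD\Phi=0$ makes $c$ constant, so that $I_0=\Phi$. This proves (P4).

\subsection{Prefactors}

For $k=0$ the exponents of (\ref{W}) lie on the two complex lines
\begin{equation}
L_U=\{(1,\mu,0)\}\,,\qquad L_V=\{(1,\epsilon,\omega\lambda)\}\,,
\end{equation}
which cross at the timelike vector $o=(1,\epsilon,0)$. The product of two
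exponents is
\begin{equation}
\mu\mu'-1\ \ \mbox{on }L_U\,,\qquad
\omega^2(\lambda\lambda'-1)\ \ \mbox{on }L_V\,,\qquad
\epsilon\mu-1\ \ \mbox{between }L_U\mbox{ and }L_V\,.
\label{prod}
\end{equation}
The prefactor depends only on $x$ on $L_U\setminus\{o\}$, and only on $y$ on
$L_V\setminus\{o\}$. At $o$ it is a real polynomial $Q_1(x)+Q_2(y)$.
Appendix~\ref{AA} proves the last condition that we need.

\medskip\noindent
{\bf (P5)} {\it Let $W_\alpha$ be such a term, with a prefactor of degree
$d\ge1$.

(i) If $\alpha^2\ne0$ or $d\ge2$, then $W_\alpha$ is rigid. The axis is $\xi_U$
for $\alpha\in L_U\setminus\{o\}$ and $\xi_V$ for $\alpha\in L_V\setminus\{o\}$.

(ii) Let $\alpha^2=0$ and $d=1$. If $\xi\cdot\alpha=0$ and
$(\xi\cdot P)^N\in\cL_N(W_\alpha)$ with $N\ge1$, then $\xi$ is parallel to
$\alpha$, $\xi_U$ or $\xi_V$.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
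\section{classification of the flat models}
\label{flat}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Two integrals}

We show that a flat model which is not rigid belongs to family A, B or C. This
gives the necessity in (R2).

By (P2), $W$ is an exponential polynomial. Its set $\Lambda$ of exponents is
invariant under complex conjugation. All exponents have $X$-component $1$, so
each vertex $\alpha$ of the real convex hull of $\Lambda$ is isolated. By (P1)
and (P5), its prefactor is constant, or at most linear if $\alpha$ is null.

Eq.~(\ref{KT}) holds for a vertex $\alpha$ and {\it every} other exponent
$\beta$. To see this, consider the differences $\gamma-\alpha$ with
$\gamma\in\Lambda\setminus\{\alpha\}$. If $\beta-\alpha$ is not a sum of two or
more of them, then $(\alpha,\beta)$ is an isolated pair and (P4) applies. Some
real linear function is positive on all the differences. Hence any
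$\beta-\alpha$ is a finite sum $\sum_{i=1}^n(\beta_i-\alpha)$ of indecomposable
ones, and (\ref{KT}) follows with $l=\sum_il_i+2(n-1)$. For $\alpha^2\neq0$ we
denote this integer by $l_{\alpha\beta}$.

Suppose first that a vertex $\alpha$ is null. Then all exponents are orthogonal
to it. By (\ref{prod}) there are two possibilities. Either $\alpha=(1,\pm1,0)$ is
the only exponent, or $\alpha=(1,\epsilon,\pm\omega)$ and the only other exponent
is $(1,1/\epsilon,0)$. In the second case the other exponent must be present,
since $U$ is not a multiple of $e^{\epsilon x}$. These are the families A and B
with $F=(A+Bs)e^{\pm s}$.

Suppose next that no vertex is null. The reflections in the vertices generate a
subgroup of $O(3,\C)$ which fixes every $\Phi(q,\cdot)$. If this group were
infinite, the Lie algebra of its Zariski closure would contain a non-zero
generator, with some axis $\xi$. Then $\Phi=c(q)(\xi\cdot P)^N$, and $W$ would be
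rigid as in the proof of (P4). The group is therefore finite, and it preserves a
positive-definite Hermitian form $(\ ,\ )$. From
$R_\alpha\beta=\beta+l_{\alpha\beta}\alpha$ we get
\begin{equation}
(\beta,\alpha)=-\frac12\,l_{\alpha\beta}\,(\alpha,\alpha)\le0
\end{equation}
for every vertex $\alpha$ and every exponent $\beta\ne\alpha$.

An exponent $\beta$ which is not a vertex would be a convex combination of
vertices, and would have $(\beta,\beta)\le0$. So all exponents are vertices, and
all prefactors are constant. The exponents are also linearly independent.
Otherwise, their Gram matrix being real, there would be a relation
$\gamma=\sum c_i\alpha_i=\sum c'_j\alpha'_j$ with positive coefficients and
disjoint sets of exponents. Then $(\gamma,\gamma)\le0$, although $\gamma_X>0$.
Thus there are at most three exponents, and at most two on each line. The
Schwarz inequality gives $l_{\alpha\beta}l_{\beta\alpha}\le3$.

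If two real exponents are not orthogonal, $\alpha^2$ and $\beta^2$ have the same
sign, and
\begin{equation}
\alpha^2\beta^2-(\alpha\cdot\beta)^2
=\alpha^2\beta^2\left(1-l_{\alpha\beta}l_{\beta\alpha}/4\right)>0\,.
\label{space}
\end{equation}
They therefore span a spacelike plane.

Consider two exponents on the same line, with parameters $\lambda,\lambda'$ (or
$\mu,\mu'$). They are both real or complex conjugate. If they are real, their
plane contains the timelike vector $o$, so (\ref{space}) forces
$\lambda\lambda'=1$. One of the two is then timelike. If they are conjugate,
$l_{\alpha\beta}=l_{\beta\alpha}$ is $0$ or $1$. The value $0$ gives
$|\lambda|=1$. The value $1$ gives $2(|\lambda|^2-1)=1-\lambda^2$, that is,
$\lambda=\pm i\sqrt3$. Together with a single exponent, these are the functions
(\ref{F}).

If $\Lambda\subset L_U$, we have family A. Otherwise each of
$L_U\setminus\{o\}$ and $L_V\setminus\{o\}$ contains an exponent, and three cases
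remain.

\begin{enumerate}
\item There are just two exponents. Both are real. If they are orthogonal, then
$\mu=1/\epsilon$, which is $p=1-1/(2D)$, and we have family B. If not, we have
(\ref{C}).

\item There are two exponents on $L_V$ and one, which is real, on
$L_U\setminus\{o\}$. We show that $\epsilon\mu=1$, which gives family B. If the
two are real, one is timelike, and the claim follows from (\ref{space}). Let them
be conjugate, and suppose $\epsilon\mu\ne1$. By (\ref{KT}) their squares are
real, so $\lambda$ is imaginary and the squares are negative. Then (\ref{KT}), in
its two orders, gives $\epsilon\mu-1>0$ and $\mu^2-1<0$, which is impossible.

\item There are two exponents on $L_U\setminus\{o\}$ and one, which is real, on
$L_V\setminus\{o\}$. By (\ref{KT}) for the latter, both values of $\mu$ are
real. The timelike one has $|\mu|<1$, so $\epsilon\mu\ne1$. This contradicts
(\ref{space}), and the case does not occur.
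\end{enumerate}

\subsection{One integral}

The families A, B and C are contained in (a), (b) and (c). To prove the
necessity in (R1) we may thus assume that $W$ is rigid, and that
$(\xi\cdot P)^N\in\cL_N(W)$ for some $N\ge1$.

If $\xi\parallel\xi_U$, then $V$ is an exponential polynomial by (P2). By (P3),
$Z\propto e^{X+\epsilon x}V'$ can have no exponent. So $V$ is constant, which is
(a).

If $\xi\parallel\xi_V$, then $U$ is an exponential polynomial. The only possible
exponent of $Z\propto e^X(U'-\epsilon U)$ is $(1,1/\epsilon,0)$. Hence
$U=Q(x)e^{x/\epsilon}$, up to the shift. This exponent is isolated in the
expansion of $W$ in $X$ and $x$. By (P1) and (P5), $Q$ is constant, which is (b).

For any other $\xi$, (P2) shows that $W$ is an exponential polynomial. By (P3),
each exponent is parallel or orthogonal to $\xi$. Each of $L_U$ and $L_V$ has at
most one point orthogonal to $\xi$, and an exponent parallel to $\xi$ is either
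such a point or lies outside the plane orthogonal to $\xi$. All exponents are
therefore vertices. There are three cases.

\begin{enumerate}
\item An exponent $\beta$ is parallel to $\xi$. If $\beta\in L_U$, then by
(\ref{prod}) no point of $L_V$ is orthogonal to $\xi$. So $\Lambda\subset L_U$,
and $o$ is an exponent only if $\beta=o$. In that event $Q_o$ is constant, because
otherwise the axis would be orthogonal to $o$ (Appendix~\ref{AA}\,1). This is (a).
If $\beta\in L_V\setminus\{o\}$, the only point of $L_U$ orthogonal to $\xi$ is
$(1,1/\epsilon,0)$. Its prefactor is constant by (P5). This is (b).

\item No exponent is parallel to $\xi$, and $o\in\Lambda$. Then
$\Lambda=\{o\}$, and (P3) gives $\xi_xQ_1'(x)+\xi_yQ_2'(y)=0$. Here
$\xi_x\xi_y\ne0$, since $\xi\cdot o=0$ and $\xi$ is not parallel to $\xi_U$ or
$\xi_V$. So $Q_1$ and $Q_2$ are linear, which is (d).

\item No exponent is parallel to $\xi$, and $o\notin\Lambda$. There is at most
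one exponent on each line, and the prefactors are constant by (P5). This is (a)
or (c).
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{spatial curvature and the extended $R^2$ model}
\label{curv}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{$k\ne0$}

In the expansion of (\ref{W}) in $X$ alone, the exponent $1$ is isolated. By
(P1), every leading term of the curved model is a leading term of the flat one.
The curved model is thus rigid outside the families A, B and C.

Inside these families we use the curvature exponent $w=(1-\epsilon,0,0)$. Leave
aside family A with constant $F$. In family A with a pure cosine, take
$\alpha=(1,ib,0)$. The imaginary parts show that $(\alpha,w)$ is an isolated
pair. It violates (\ref{KT}), because $\alpha^2$ and $\alpha\cdot w$ are both
negative.

In every other case some real linear function of $(\beta_x,\beta_y)$ is positive
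on all flat exponents $\beta$. In A and B one can take $\pm{\rm Re}\,\beta_x$,
and in C the two vectors $(\beta_x,\beta_y)$ are independent. If $\beta$
minimizes this function, $(w,\beta)$ is an isolated pair. It violates (\ref{KT})
for the same reason. So the curved model is rigid unless $U$ is constant and
$V=0$.

Now let $(\xi\cdot P)^N$, with $N\ge1$, be a leading term. By (P2), $Z$ is an
exponential polynomial. By (P3), $\xi$ is parallel or orthogonal to $w$. If
$\xi\parallel\xi_U$, then $V$ is constant as before. Otherwise $W$ is an
exponential polynomial, and the only point of $L_U$ that is parallel or
orthogonal to $\xi$ is $(1,0,0)$. In the list (R1) this leaves (a), and (c) with
$\mu=0$, that is, $p=D/2$. This proves (R3).

\subsection{The modified Starobinsky model}

Ref.~\cite{KSY} also considers, in $D=4$, the Lagrangian proportional to
\begin{equation}
R-\frac12(\nabla\phi)^2-V
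+\frac{\beta'}2\Big[R-\frac12(\nabla\phi)^2-\gamma V\Big]^2\,,
\end{equation}
with constants $\beta'\neq0$ and $\gamma$. For $k=0$ its potential is, in our
variables,
\begin{equation}
W=e^X\Big[\frac1{2\beta'}+e^{x/3}V_1+e^{2x/3}V_2\Big],\quad
V_1=\gamma V-\frac1{\beta'}\,,\quad V_2=(1-\gamma)V+\frac1{2\beta'}\,.
\end{equation}
We claim that {\it for non-constant $V$, and for any $\gamma$ and $k$, every
integral is constant}. By (P1) it is enough to take $k=0$. Suppose that there is
a non-zero leading term with $N\ge1$.

If $V$ is not an exponential polynomial, one of the $V_i$ is not. The three terms
of $W$ have different exponents in $x$, so each satisfies $\cT W=0$ separately.
The proof of (P2) then gives the axis $\xi=(i/3,1,0)$. By (P1),
$(\xi\cdot P)^N\in\cL_N(e^X)$, which contradicts (P3).

If $V$ is an exponential polynomial, $\alpha=(1,0,0)$ is a vertex, and
$\alpha\cdot\beta=\alpha^2$ for all exponents $\beta$. By (P4), $W$ is rigid with
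$\xi_X=0$. By (P3), all exponents are orthogonal to $\xi$, so their parts
$(\beta_x,\beta_y)$ are parallel. Suppose that $V$ contains $e^{hy}$ with
$h\ne0$. For $\gamma\ne0,1$ both $(1/3,h)$ and $(2/3,h)$ occur. For $\gamma=0$ or
$1$, one of these occurs together with some $(i/3,0)$. Neither is allowed, so $V$
is a polynomial. Then $\xi\parallel\xi_U$, and (P3) gives $V'=0$. This proves the
claim.

For constant $V$ the model is of type (a). By (R2) and (R3) it is soluble only if
$V_1=V_2=0$. This means $\gamma=2$ and $V=1/(2\beta')$, where the Lagrangian is a
perfect square.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{classical and quantum cosmology of the soluble models}
\label{sol}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $k=0$. In case (b) we use the variables of \cite{KSY}, which are,
up to normalization and a boost, $T=X+\epsilon x$, $s=\omega y$ and
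$z=x+\epsilon X$. In family A we put $(T,s,z)=(X,x,y)$. After a constant
rescaling of $H$, both give
\begin{equation}
H=h+\Big(\frac12P_z^2+c\,e^{z/\epsilon}\Big)\,,\qquad
h=\frac12(P_s^2-P_T^2)+e^TF(s)\,,
\label{split}
\end{equation}
with $c=0$ in family A. Thus $h$ is an integral for any function $F$, which
completes (R1). In family C the momentum orthogonal to the two exponents is an
integral. It remains to find a second integral in each family.

\subsection{Non-null exponents}

Here $W=\sum_iW_i$ with $W_i=c_ie^{\alpha_iq}$. The exponents split into mutually
orthogonal groups, each consisting of one exponent or of a coupled pair. A single
exponent has the conserved energy $(\alpha_i\cdot P)^2/(2\alpha_i^2)+W_i$, and
momenta orthogonal to all exponents are conserved.

A coupled pair is an open Toda chain of type $A_2$, $B_2$ or $G_2$. Besides its
energy, such a chain has an integral of degree $3$, $4$ or $6$, respectively,
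whose leading term is the second basic invariant of the Weyl group. The
corresponding differential operator commutes with the quantum Hamiltonian
\cite{Kostant,GW}. These are algebraic identities, so they also hold for complex
exponents. For $A_2$, with $\pi_i=\alpha_i\cdot P$, the integral is
\begin{equation}
(\pi_1-\pi_2)(2\pi_1+\pi_2)(\pi_1+2\pi_2)
+\frac92\alpha_1^2\big[(\pi_1+2\pi_2)W_1-(2\pi_1+\pi_2)W_2\big]\,.
\end{equation}
For the last function in (\ref{F}) this is $i$ times a real quantity. An example
is $D=4$, $f\propto\chi^{7/8}$ and $V\propto\cos(2\sqrt2\,\phi)$. Taking real and
imaginary parts where necessary, we find in every case two commuting integrals
whose leading terms are independent on the cone.

The classical solutions follow by the standard Toda method \cite{Kostant,GIM}.
With indices raised by ${\rm diag}(-1,1,1)$, put
\begin{equation}
q^a(t)=\bar q^a(t)-\sum_i\frac{2\alpha_i^a}{\alpha_i^2}\ln\tau_i\,,\qquad
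\bar q^a=q_0^a+P_0^at\,,\qquad P_0^2=0\,.
\label{cl}
\end{equation}
Define $Z_i=\frac12\alpha_i^2c_ie^{\alpha_i\bar q}$ and
$l_{ji}=-2\alpha_i\cdot\alpha_j/\alpha_j^2$. The equations of motion become
\begin{equation}
\tau_i\ddot\tau_i-\dot\tau_i^2=Z_i\prod_{j\ne i}\tau_j^{\,l_{ji}}\,.
\label{tau}
\end{equation}
For a single exponent, $\tau_i=1+Z_i/(\alpha_i\cdot P_0)^2$. For a coupled pair,
choose the labels so that $l_{21}=1$. According as $l_{12}=1,2,3$, set
\begin{equation}
(Y_1,\dots,Y_M)=(Z_1,Z_2),\quad (Z_1,Z_2,Z_1),\quad
(Z_1,Z_2,2Z_1,2Z_1,Z_2,Z_1)\,.
\end{equation}
With the constants $\kappa_n=\sum_{j\le n}\dot Y_j/Y_j$ and $\kappa_0=0$, the
solution is
\begin{equation}
\tau_1=\sum_{n=0}^M\frac{Y_1\cdots Y_n}{\prod_{j=0}^{n-1}(\kappa_n-\kappa_j)^2}\,,
\qquad \tau_2=\frac{\tau_1\ddot\tau_1-\dot\tau_1^2}{Z_1}\,.
\label{tausol}
\end{equation}

To verify this, normalize the Hankel determinants of the derivatives of $\tau_1$
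so that they start with $1$. By Jacobi's identity they solve the chain
$\hat\tau_i\ddot{\hat\tau}_i-\dot{\hat\tau}_i^2=Y_i\hat\tau_{i-1}\hat\tau_{i+1}$
with $\hat\tau_0=\hat\tau_{M+1}=1$. The power series solution of (\ref{tau}) also
solves this chain, through $\hat\tau=(\tau_1,\tau_2)$, $(\tau_1,\tau_2,\tau_1)$
or $(\tau_1,\tau_2,\tau_1^2,\tau_1^2,\tau_2,\tau_1)$. For generic $P_0$ a power
series solution in the $Z_i$ starting with $1$ is unique, which gives
(\ref{tausol}). The value of $H$ is its constant term $P_0^2/2=0$.

Eq.~(\ref{cl}) has the full set of five constants. Real $q_0$ and $P_0$ give real
solutions where the real $\tau_i$ are positive, since conjugate exponents have
conjugate $\tau_i$.

We turn to the Wheeler--De~Witt (WDW) equation $\hat H\Psi=0$, with
$\hat H=-\frac12\partial\cdot\partial+W$. For a generic null vector $\rho$, put
$\nu_i=2\rho\cdot\alpha_i/\alpha_i^2$ and $z_i=2W_i/\alpha_i^2$. The modes are
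\begin{equation}
\Psi_\rho=e^{\rho q}\sum_{n_i\ge0}C_n\prod_iz_i^{n_i}\,,\qquad
\Big(\rho+\sum_in_i\alpha_i\Big)^2C_n=\sum_i\alpha_i^2\,C_{n-e_i}\,,
\label{modes}
\end{equation}
where $C_0=1$ and the $e_i$ are unit multi-indices. The series factorizes over
the orthogonal groups. A single exponent gives the Bessel series
$C_n=1/[n!\,(1+\nu)_n]$, as in \cite{KSY}. An $A_2$ pair, including the cosine
potential, gives Bump's series \cite{Bump},
\begin{equation}
C_{n_1n_2}=\frac{(1+\nu_1+\nu_2)_{n_1+n_2}}
{\prod_{i=1}^2n_i!\,(1+\nu_i)_{n_i}(1+\nu_1+\nu_2)_{n_i}}\,.
\end{equation}
For $B_2$ and $G_2$, (\ref{modes}) defines the fundamental Whittaker functions
\cite{Hashizume}. Their series converge everywhere, because the two exponents
span a spacelike plane.

\subsection{$F=(A+Bs)e^{\pm s}$}

We may take the upper sign. With $u=T+s$ and $v=(s-T)/2$, one has
\begin{equation}
h=P_uP_v+e^u\left(A+Bu/2+Bv\right)\,.
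\end{equation}
The quantity $\frac12P_v^2+Be^u$ commutes with both parts of (\ref{split}), also
as an operator. This completes the proof of (R2).

Let its value be $\kappa^2/2$. The equations of motion are $\ddot u=-Be^u$ and
$\ddot s=-e^u(A+B+Bs)$. For $B\ne0$ they are solved by
\begin{equation}
e^u=\frac{e^{u_0+\kappa t}}{\left[1+Be^{u_0+\kappa t}/(2\kappa^2)\right]^2}\,,
\qquad s=-1-\frac AB+C_1\dot u+C_2(2+t\dot u)\,,
\end{equation}
with $h=(C_2-\frac12)\kappa^2$. For $B=0$, $u$ is linear in $t$ and $s$ follows
by two integrations. The variable $z$ performs a free or Liouville motion with
energy $-h$.

Substitution shows that $\hat h\Psi={\cal E}\Psi$ is solved exactly by
\begin{equation}
\Psi=\frac1\varpi\exp i\Big[\varpi v
+\int\frac{{\cal E}-(A+Bu/2)e^u}{\varpi}\,du\Big]\,,\qquad
\varpi=\pm\sqrt{\kappa^2-2Be^u}\,.
\end{equation}
Multiplying by the plane wave or Bessel function of $z$ with energy $-{\cal E}$,
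we obtain the WDW modes.

\subsection{Symmetry operators of the WDW equation}

Quantization does not enlarge our lists. We allow an additive constant in
$\hat H$. Up to a rescaling of $\Psi$, this covers the orderings
$e^{-bX}\partial_Xe^{bX}\partial_X$. A {\it symmetry} is a differential operator
$\hat I$ with smooth coefficients such that $\hat H\hat I=\hat K\hat H$ for some
differential operator $\hat K$. Operators of the form $\hat K\hat H$ are
discarded, so we may take $\hat I$ at most linear in $\partial_X$.

Let $\hat I$ have order $N$, and let $G_i$ be the part of degree $N-i$ of its
symbol. We reduce $[\hat H,\hat I]$ in the same way and equate it to zero. This
gives $\cD G_0=0$. It also expresses $\cD G_i$ by derivatives of $G_{i-1}$, and by
terms which are linear in $W$ and in the $G_{i'}$ with $i'\le i-2$. By
(\ref{elim}), $G_i$ is an exponential polynomial in $X$ with integer exponents
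at most $i/2$. In the equation for the $e^{jX}$ term of $G_{2j}$, only the
$e^{(j-1)X}$ term of $G_{2j-2}$ can then contribute, and it does so through
$\cM_W$. These terms solve (\ref{rec}), so $G_0\in\cL_N(W)$.

The counting of Sec.~\ref{nec} now applies to symmetries, and all the integrals
found above have commuting operator versions. We conclude that {\it the flat WDW
equation has a non-constant symmetry exactly in the cases (a)--(d), and two
commuting, algebraically independent symmetries exactly in the families A--C.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and discussion}
\label{dis}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have found all $K$-essentially modified $f(R)$ cosmologies with one or two
integrals polynomial in the momenta. The two examples of \cite{KSY} extend to
the families A, B and C, and no choice of $f$, $V$, lapse or spatial curvature
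gives a further soluble model. Although the degree was not restricted, degree
six is always sufficient.

Two consequences may be noted. First, no soluble model has a Minkowski vacuum,
that is, a point where the Einstein-frame potential and its gradient vanish. A
non-zero function in (\ref{F}) has no double zero, while
$\xi_V\cdot\partial W\neq0$ in family B and $\partial_yW\neq0$ in family C. A
model in which inflation ends by oscillations about such a vacuum is therefore
never soluble in our sense. Second, for $V=0$ and $k=0$ the same Hamiltonian
describes the axisymmetric Bianchi~I universe of ordinary vacuum $f(R)$ gravity,
with $y$ as the anisotropy. Family A is the complete list of soluble $f$ for that
problem too.

Our results do not concern integrals that are transcendental in the momenta.
Nor do they exclude exact solutions on a smaller part of phase space. For
example, the sector $V=0$, $P_y=0$ is the single-field problem of \cite{FSS,SS}.
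Its minisuperspace is two-dimensional, so leading terms need not be polynomials
in $q$, and many more potentials are integrable. For two canonical fields with a
general potential, the reduction (P2) would need a new argument.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{A single exponential with a polynomial prefactor}
\label{AA}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove (P5) for $W=Qe^{\alpha q}$ with $d=\deg Q\ge1$. As in (P1), we may take
the integral in the form $I=\sum_jA_j(q,P)e^{j\alpha q}$ with polynomial $A_j$.
We treat $q$-independent leading terms first.

\subsection{$\alpha^2\ne0$ and $m=0$}

We repeat the limit used for (P4), but keep the first order in
$\varepsilon=1/r$. The potential becomes $e^{\alpha q}(1+\varepsilon\,\ell q)$,
where $\ell\ne0$ is the logarithmic gradient at $a$ of the highest homogeneous
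part of $Q$. Since $\ell_X=0$, the vectors $\ell$ and $\alpha$ are independent.

The term $A_0=I_0$ does not depend on $\varepsilon$. After eliminating
$e^{\alpha q}$, the integral is therefore $G(P)+\varepsilon P^2K(q,P)$ with
polynomial $G$ and $K$. From $\dot P=\frac12P^2(\alpha+\varepsilon\ell)$ we find
\begin{equation}
\nabla_\alpha G=0\,,\qquad
\Big(\alpha\cdot P+\frac12P^2\nabla_\alpha+P\cdot\partial\Big)K
=-\frac12\nabla_\ell G\,.
\end{equation}
If $K\neq0$, take its part of highest degree in $q$, and let this have degree $l$
in $z$ on a generic line $P+z\alpha$. As in (\ref{GK}), the coefficient of
$z^{l+1}$ gives $(1+l/2)\alpha^2=0$, which is impossible. So $K=0$ and
$\nabla_\ell G=0$.

Hence $I_0=c(\xi\cdot P)^N$ with $\xi$ orthogonal to $\alpha$ and $\ell$. If
$Q=Q(x)$ and $\alpha\in L_U$, this is $\xi_U$. If $Q=Q(y)$ and $\alpha\in L_V$, it
is $\xi_V$. Moreover, if $c\ne0$ and $N\ge1$, then (P3) gives
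$\xi\cdot\partial Q=0$.

\subsection{$\alpha^2=0$ and $m=0$}

By a reflection, and by the change of variables (\ref{split}) if
$\alpha\in L_V$, we may assume $\alpha=(1,1,0)$ and $Q=Q(x)$. The relevant axis
$\xi_U$ or $\xi_V$ then corresponds to $P_y$. With $u=X+x$ and $v=(x-X)/2$,
\begin{equation}
H=P_uP_v+\frac12P_y^2+E\,Q(v+u/2)\,,
\end{equation}
where $Q$ is monic and $E$ is a constant multiple of $e^u$. We eliminate $P_u$
and use $u$ as the time. The integral becomes a polynomial in $E$, $u$, $v$, $y$,
$P_y$ and $P_v^{\pm1}$ which is annihilated by
\begin{equation}
\delta=E\partial_E+\partial_u-\frac{P_y^2/2+EQ}{P_v^2}\,\partial_v
+\frac{P_y}{P_v}\,\partial_y-\frac{EQ'}{P_v}\frac{\partial}{\partial P_v}\,.
\end{equation}
Its term of order $E^0$ is $I_0=\sum_lc_lP_v^lP_y^{N-l}$. We subtract the
integral $c_0P_y^N$. Suppose that something remains, and let $l\ne0$ be the
smallest index with $c_l\ne0$.

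Give the weights $0,0,1,1,2,2-2d$ to $u,P_v,y,P_y,v,E$. The part $\delta_0$ of
$\delta$ of highest weight is obtained by putting $Q=v^d$. It annihilates the part
$I_*$ of the integral of highest weight. A solution of $\delta_0I_*=0$ is
determined by its $E^0$ term. Indeed, at order $E^j$ one has to invert $j$ plus an
operator which lowers the degree in $q$. The $E^0$ term of $I_*$ is therefore not
zero, and it equals $c_lP_v^lP_y^{N-l}$. The same recursion preserves the weight,
and also the degree in the momenta if $E$ is counted as quadratic. It gives
\begin{equation}
I_*=c_lP_v^lP_y^{N-l}\,\Theta(\zeta,\eta)\,,\qquad
\zeta=\frac{Ev^{d-1}}{P_v^2}\,,\quad \eta=\frac{P_y^2}{2vP_v^2}\,,
\end{equation}
with a polynomial $\Theta$ such that $\Theta(0,\eta)=1$. One computes
\begin{equation}
\frac{\delta_0P_v}{P_v}=-d\,\zeta\,,\quad
\frac{\delta_0\zeta}{\zeta}=1+(d+1)\zeta-(d-1)\eta\,,\quad
\frac{\delta_0\eta}{\eta}=(2d+1)\zeta+\eta\,.
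\end{equation}

Write $\ln\Theta=l\,[g_0(\zeta)+\eta\,g_1(\zeta)+O(\eta^2)]$ and
$\varrho=1+(d+1)\zeta$. The first two orders of $\delta_0I_*=0$ are
$\varrho g_0'=d$ and $\varrho g_1'+(2d+1)g_1=(d-1)g_0'$, with
$g_0(0)=g_1(0)=0$. Hence
\begin{equation}
\Theta(\zeta,0)=\varrho^{\,ld/(d+1)}\,,\qquad
g_1=(d-1)\left(\varrho^{-1}-\varrho^{-(2d+1)/(d+1)}\right)\,.
\end{equation}
Since $\Theta$ is a polynomial, $g_1$ is rational. This forces $d=1$, and then $l$
is positive and even.

For $d\ge2$ we conclude that $I_0\propto P_y^N$. For $d=1$, a vector $\xi$
orthogonal to $\alpha$ has $\xi\cdot P=b_1P_y+b_2P_v$. If $b_1b_2\ne0$, then
$(\xi\cdot P)^N$ has $l=1$, which is excluded. This proves (P5)(ii).

\subsection{Leading terms with $m>0$}

To finish the proof of (P5)(i), we exclude $q$-dependent leading terms. If
$b\cdot\partial Q=0$, we may apply $b\cdot\partial$ to all the $A_j$ and obtain
another integral. So $b\cdot\partial$ acts nilpotently on $\cL_N(W)$.

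Suppose that $Q$ depends on a single real linear combination of $x$ and $y$.
Such vectors $b$ then form a Lorentzian plane, with two null directions $b_\pm$.
The axis $\xi$ found above lies in this plane. It is not null, being $\xi_U$,
$\xi_V$ or a real vector orthogonal to $o$. A leading term annihilated by all
$b\cdot\partial$ is independent of $q$, because it is also annihilated by $\cD$.
If a $q$-dependent leading term existed, repeated differentiation would give
$G\in\cL_N(W)$ with $b\cdot\partial G=c(b)(\xi\cdot P)^N$ for a linear function
$c\ne0$. But $\cD G=0$ at $P=b_\pm$ reads $c(b_\pm)(\xi\cdot b_\pm)^N=0$. Since
$\xi\cdot b_\pm\ne0$, we get $c=0$, a contradiction.

Otherwise $\alpha=o$ and $Q=Q_1(x)+Q_2(y)$, where both parts are non-constant and
one is non-linear. No non-zero $\xi$ orthogonal to $o$ satisfies
$\xi\cdot\partial Q=0$, so there is no non-zero $q$-independent leading term with
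$N\ge1$. If $\cL_N(W)\ne0$, repeated application of $\partial_X$ gives a non-zero
element independent of $X$. By (P4), its $\Phi(\cdot,P)$ is invariant under
translations along $(1,0,0)$, $P$ and $R_oP$. For generic $P$ these three vectors
are independent. Thus $m=0$, a contradiction. Hence $\cL_N(W)=0$ for $N\ge1$, and
(P5) is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
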